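# Multiplicity Distribution and Enhanced Pomeron Diagrams in High-Energy Hadron Collisions

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive the multiplicity distribution in the Reggeon calculus with eikonal multi-Pomeron vertices, in two transverse dimensions and with every enhanced diagram and Pomeron loop retained. We construct a unitary $S$-matrix whose production probabilities are exactly the summed AGK cuts, which are therefore non-negative at all energies and couplings. For a screened supercritical Pomeron with sufficiently small triple coupling, we prove that KNO scaling returns as $s\to\infty$. The mean multiplicity grows as $\ln^3s$, and the scaling function is $\psi(z)=\frac4{15}(2z/5)^{-1/3}$ for $0<z<5/2$. The cross section for exactly $n$ parton collisions at central rapidity grows without bound for every $n\ge1$. The successive saturation conjectured by Matinyan and Walker thus does not occur in this theory.

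## I. Introduction. KNO Scaling and Its Restoration

Matinyan and Walker [1] traced the violation of KNO scaling [2] at collider energies to multiple parton collisions. They extracted a nearly constant single-collision cross section $\sigma_1$ between 200 and 1800 GeV, and conjectured that $\sigma_2,\sigma_3,\dots$ saturate in turn, with a finite sum. Their quasi-eikonal calculation gave a rising $\sigma_1$. They suggested that the omitted enhanced diagrams might explain the discrepancy, and left open a return of KNO scaling at higher energy.

Deciding these questions requires the Abramovskii–Gribov–Kancheli (AGK) cuts [3] of all enhanced diagrams. Cut Reggeon field theory [4] ensures that the cuts add up correctly, but it does not by itself show that they give probabilities. The uncut theory is a form of directed percolation [5]. Cardy [6] sought a two-colour percolation for the cut theory and found the AGK weights incompatible with a probability measure on that state space.

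Existing calculations keep part of the problem. Ostapchenko [7] resummed dominant classes of cut diagrams into positive weights for event generation. Kolevatov and Boreskov [8] included all loops numerically for elastic scattering and single diffraction. Multiplicities with loops have been obtained in the large-loop approximation and in zero transverse dimensions [9]. For the pure triple-Pomeron theory without loops, Braun [10] recently found normalizable probabilities only in a restricted range of energy and coupling.

The expanding disc of the supercritical theory and its inclusive spectra were studied in the 1970s [11]. Kancheli [12] obtained a soft multiplicity $\sim\ln^3s$ from the overlap of two discs and stressed the geometrical origin of the distribution. We claim no priority for this picture. Our contribution is the exact positive representation of all cuts, and the proof from it of the full limiting distribution and of the growth of each $\sigma_n$.

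## II. Regge Picture with Enhanced Diagrams

Let $Y=\ln(s/s_0)$. A point $x=(y,\mathbf b_x)$ has a rapidity and a transverse position. The hadrons are at $A=(0,\mathbf 0)$ and $B=(Y,\mathbf b)$. A Pomeron line of rapidity length $\ell=y'-y>0$ has the eikonal

$$
\chi(x,x')=\frac{\gamma_x\gamma_{x'}}{4\pi\lambda}\exp\Big(-\kappa\ell-\frac{|\mathbf b_{x'}-\mathbf b_x|^2}{4\lambda}\Big),\qquad \lambda=R_x^2+R_{x'}^2+\alpha'\ell. \tag{1}
$$

Internal vertices have $\gamma_x=\gamma$ and $R_x=r>0$. The hadrons have arbitrary positive couplings and radii.

We use the eikonal $m\to n$ vertices $G\gamma^{m+n}$ of Ref. [13], including $m=n=1$. Summing the $1\to1$ insertions gives the usual formulation, with intercept $1+\Delta$ and triple coupling $g$:

$$
\Delta=G\gamma^2-\kappa,\qquad g=G\gamma^3 .
$$

We call the Pomeron *screened* if $\kappa>0$, that is, if $g/\gamma>\Delta$.

The elastic amplitude $iT(Y,b)$ is defined by summing all diagrams from $A$ to $B$. Each line carries $-\chi$, each vertex carries $-G$, and $j$ parallel lines carry $1/j!$. Vertices are ordered in rapidity and integrated over. Including the empty diagram, the sum is $1-T$.

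In a cut diagram a line $e$ is left of the cut, right of it, or cut. Its weights are respectively $-\chi$, $-\chi$ and $2\zeta(e)\chi$, where $0\le\zeta\le1$ is a counting variable. Call a nonempty set of lines *split* unless all are left or all are right. The AGK weight of a vertex is

- $-G$ if all its lines are left, or all are right;
- $G/2$ if its incoming and outgoing sets are both split;
- zero otherwise.

With the cut propagator normalized to unity, the triple couplings with three, two and one cut legs have magnitudes $\sqrt2g$, $g$ and $g/\sqrt2$. These are the AGK values [4,6].

Let $\mathcal G[\zeta]$ be the sum of all such diagrams, including the empty one. We sum over lines at fixed vertices and then over vertices, in a transverse box that is removed at the end.

As in Ref. [1], a cut Pomeron emits a Poisson number of hadrons. We take its mean to be $\beta\ell$. The total multiplicity $N$ is then Poisson with mean $\beta W$, where $W$ is the total rapidity length of the cut lines.

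## III. Unitary S-Matrix and Cut Pomerons

Take a Poisson set $\mathcal V$ of vertices with density $2G$ in $0<y<Y$. Join each ordered pair of points, including $A$ and $B$, by a Poisson number of lines with mean $\chi$. Give every line an independent uniform phase. Denote this set of lines by $\eta$, and its intensity at fixed $\mathcal V$ by $\mu$.

Declare $A$ *active* and proceed upwards in rapidity. Let $I_x$ be the set of lines entering $x$ from active points, and let $\Theta_x$ be the sum of their phases modulo $2\pi$. The vertex $x$ is active if $0<\Theta_x<\pi$. This is well defined because the mean number of paths leaving $A$ is finite. Put

$$
S=e^{i\Theta_B}. \tag{2}
$$

Multiplication by $S$ is a unitary operator. Let $D_eS=S(\eta+e)-S(\eta)$ be its change when a line is added.

**Result 1.** *For all $Y$, $b$, $G\ge0$ and real $\kappa$, the diagram sums converge, $\langle S\rangle=1-T$, and*

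$$
\mathcal G[\zeta]=\sum_{n\ge0}\frac1{n!}\Big\langle\int\big|\langle D_{e_1}\cdots D_{e_n}S\rangle_\eta\big|^2\prod_{i=1}^n\zeta(e_i)\,\mu(de_i)\Big\rangle_{\mathcal V},\qquad \mathcal G[1]=1. \tag{3}
$$

*The AGK cuts therefore define a probability distribution of cut Pomerons.*

The proof is in Appendix A. It draws on unitary eikonal operators [14], and on damage spreading and noise sensitivity of Boolean functions [15].

Two exact formulas follow. Consider the same random graph with vertex density $G$, which we call *the percolation*. Let $\tau(x,x')$ be the probability of a directed path between two added points. Then $T=\tau(A,B)$, and the inclusive density of cut lines between vertices is

$$
\varrho(x,x')=2G^2\,\tau(A,x)\,\chi(x,x')\,\tau(x',B). \tag{4}
$$

For a line ending on a hadron, the corresponding factor $G\tau$ is omitted.

Since showers now branch and merge, their number depends on rapidity. We define $\sigma_n$ by requiring exactly $n$ cut lines across $y=Y/2$. Let $\mathcal A$ and $\mathcal B$ be the percolation clusters of $A$ and $B$ in their own halves of the interval, hadrons included. They are independent, and

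$$
\sigma_n=\int d^2b\,\Big\langle\frac{(2\Omega)^n}{n!}e^{-2\Omega}\Big\rangle,\qquad T=\langle1-e^{-\Omega}\rangle,\qquad \Omega=\sum_{x\in\mathcal A,\;x'\in\mathcal B}\chi(x,x'). \tag{5}
$$

This has the Mueller–Salam form [9], but contains all loops. At $G=0$ it is the eikonal formula underlying Ref. [1]. We call events with $n\ge1$ *nondiffractive* (ND).

## IV. Expanding Disc Picture of Hadron Collisions

From now on $\kappa>0$. Let $\theta_x$ be the probability that the cluster of $x$ is infinite when rapidity is unbounded. Write $\theta$ for its value at a vertex, and put $q=\theta_A\theta_B$.

**Result 2.** *Fix $\alpha',r,\kappa,\Delta>0$. For every sufficiently small $g>0$, all $\theta_x$ are positive, and there is a velocity $0<v<\infty$ with the following property. If $x$ and $x'$ have rapidity separation $\ell\to\infty$ and transverse separation $\mathbf w\ell+o(\ell)$, then*

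$$
\tau(x,x')\to\begin{cases}\theta_x\theta_{x'},&|\mathbf w|<v,\\0,&|\mathbf w|>v.\end{cases} \tag{6}
$$

This is the grey disc expected from Ref. [11]. Appendix C proves it for the propagator (1). The coupling $g$ stays fixed as $Y\to\infty$, and no expansion in it is made. Its smallness is used only to establish (6).

## V. Analysis of the Multiplicity Distribution

By (4) and (6), cut Pomerons populate the region

$$
|\mathbf b_x|<vy,\qquad |\mathbf b-\mathbf b_x|<v(Y-y). \tag{7}
$$

At $b=0$ this double cone has volume $\pi v^2Y^3/12$. A Lorentz transformation of $(y,\mathbf b_x)$ with limiting velocity $v$ preserves both cones and volume. For $b<vY$ the volume is therefore

$$
U(b)=\frac{\pi v^2Y^3}{12}\Big(1-\frac{b^2}{v^2Y^2}\Big)^{3/2},
$$

and $U=0$ otherwise.

An inclusive density does not determine the fluctuations. The essential step, proved in Appendix B, is that at fixed $b/Y\ne v$

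$$
\Big\langle\big|W-2(G\gamma\theta/\kappa)^2\,U(b)\,\mathbf 1_{\rm ND}\big|\Big\rangle=o(Y^3). \tag{8}
$$

Thus the impact parameter fixes the leading multiplicity of an ND event.

Appendix B also shows that $u=b^2/(vY)^2$ becomes uniform on $[0,1]$ among these events. The variable $(1-u)^{3/2}$ has mean $2/5$, and it is less than $t$ with probability $t^{2/3}$. This gives the main result.

**Result 3.** *Whenever (6) holds with $q>0$, and in particular under the conditions of Result 2, ND events satisfy*

$$
\sigma_{\rm ND}\simeq\tfrac12\sigma_{\rm tot}\simeq\pi qv^2Y^2,\qquad \langle N\rangle\simeq\frac{\pi\beta}{15}\Big(\frac{G\gamma\theta v}{\kappa}\Big)^2Y^3 .
$$

*The variable $z=N/\langle N\rangle$ converges, in distribution and in all moments, to the density*

$$
\boxed{\;\psi(z)=\frac4{15}\Big(\frac{2z}5\Big)^{-1/3},\qquad 0<z<\frac52\;} \tag{9}
$$

The normalized moments are

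$$
\frac{\langle N^k\rangle}{\langle N\rangle^k}\to\frac2{3k+2}\Big(\frac52\Big)^k,
$$

which gives $25/16$, $125/44$ and $625/112$ for $k=2,3,4$.

The hadron parameters enter only through $q$. Mixing finitely many diffractive eigenstates, as in the quasi-eikonal model, therefore changes neither $\psi$ nor the leading $\langle N\rangle$.

## VI. $\sigma_n$ Versus Energy

**Result 4.** *Under the same conditions, for every $n\ge1$ there is $c_n>0$ such that, for large $Y$,*

$$
\sigma_n\ge c_n\frac{Y}{\sqrt{\ln Y}},\qquad\text{while}\qquad \frac{\sigma_n}{\sigma_{\rm ND}}\to0. \tag{10}
$$

To prove this, hold the two clusters in (5) fixed and vary their relative position $\mathbf b$. Then $\Omega(\mathbf b)$ is a finite sum of Gaussians with $\lambda\ge\lambda_0>0$. Sums of log-convex functions are log-convex, so $\ln\Omega+b^2/4\lambda_0$ is convex. Its tangent inequality at displacement $2\lambda_0\nabla\ln\Omega$ gives

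$$
\lambda_0|\nabla\ln\Omega|^2\le\ln(\Omega_{\max}/\Omega). \tag{11}
$$

Each cluster has $O(Y^3)$ points on average, by (B1) below. Hence $\Omega_{\max}\le Y^7$ with probability $1-O(1/Y)$.

At any point with $b=vY/2$ we have $T\to q$, whereas $T\le q/4+P(\Omega\ge q/4)$. So for large $Y$, with probability at least $q/2$, both $\Omega\ge q/4$ there and $\Omega_{\max}\le Y^7$.

Further out along the ray, $\Omega$ tends to zero. By (11), it stays between $q/8$ and $q/4$ over a length at least $c/\sqrt{\ln Y}$. On that stretch the Poisson weight in (5) is bounded below and $b\ge vY/2$. Integration over directions gives the first statement.

For the second, $\Omega^n/n!\le e^\Omega-1$ implies

$$
\sigma_n\le2^n\big(\sigma_{\rm ND}-\tfrac12\sigma_{\rm tot}\big)=o(Y^2).
$$

## VII. Conclusions

With eikonal vertices, the complete set of AGK cuts comes from a unitary $S$-matrix. In the screened supercritical regime at small triple coupling, enhanced diagrams restore KNO scaling, with the parameter-free function (9). They do not saturate the $\sigma_n$. Collisions with any fixed number of showers persist at the rim of the disc, whose circumference keeps growing.

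These are statements about the Reggeon calculus of Sec. II, which has no hard scattering or energy sharing. They are asymptotic and come with no rate of convergence. They therefore neither contradict the plateau extracted in Ref. [1] nor predict (9) at present colliders. We expect (6) throughout the percolating phase with $\kappa>0$, but have proved it only for small $g$.

## Appendix A

**Two copies.** Let $\eta$ and $\eta'$ be two sets of lines on the same vertices. Some lines are shared, and distinct lines have independent uniform phases. Call a vertex *damaged* if it is active in exactly one copy.

Fix the vertices and lines, and reveal the incoming phases vertex by vertex. If $I_x=I'_x$, then $x$ is undamaged. Otherwise some line belongs to only one of these sets. Its phase makes one of $\Theta_x,\Theta'_x$ uniform and independent of the other, so $x$ is damaged with conditional probability $1/2$.

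Regard this outcome as a coin at $x$, and toss a fresh fair coin when $I_x=I'_x$. The coins are independent of one another and of the graph. The vertices with successful coins thus form a Poisson set of density $G$. Consequently *damage spreads along shared lines as the percolation, and its sources are unshared lines leaving points active in their copy*. The same phase argument at $B$ gives

$$
\langle S(\eta)\overline{S(\eta')}\rangle=1-d(\eta,\eta'),\qquad d(\eta,\eta')=P(I_B\ne I'_B). \tag{A1}
$$

Taking $\eta'$ empty shows that the active set is distributed as the percolation cluster of $A$, and that $\langle S\rangle=1-\tau(A,B)$.

**Identification with the diagrams.** Form $\eta^\zeta$ by keeping each line of $\eta$ with probability $\zeta(e)$ and adding independent lines with intensity $(1-\zeta)\mu$. We show that

$$
\mathcal G[\zeta]=\langle S(\eta)\overline{S(\eta^\zeta)}\rangle. \tag{A2}
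$$

Fix a finite vertex set, and let $a_u,a'_u\in\{0,1\}$ be the activities in the two copies. Given the earlier points, the probabilities of $I_x=\emptyset$, $I'_x=\emptyset$ and $I_x=I'_x$ are

$$
X_L=e^{-\sum_u\chi a_u},\qquad X_R=e^{-\sum_u\chi a'_u},\qquad X=e^{-\sum_u\chi(a_u+a'_u-2\zeta a_ua'_u)},
$$

where $\chi=\chi(u,x)$. The expansion of $X$ lists all sets of incoming left, right and cut lines with the weights of Sec. II. These lines also carry the factors $a_u$, $a'_u$ and $a_ua'_u$, respectively.

The coin rule gives the conditional averages

$$
\langle a_x\rangle=-\tfrac12(X_L-1),\qquad \langle a'_x\rangle=-\tfrac12(X_R-1),\qquad P(a_x\ne a'_x)=\tfrac12(1-X),
$$

and hence

$$
\langle a_xa'_x\rangle=\tfrac14(X-X_L-X_R+1).
$$

The last bracket is precisely the sum over split incoming sets.

The right side of (A2) is the average of $X$ at $B$. Expand it, and average over the vertices from last to first. Since activities are 0 or 1, the outgoing lines of $x$ supply the factor $1$, $a_x$, $a'_x$ or $a_xa'_x$, according as they are absent, all left, all right or split. The last three cases generate incoming sets of the same type, with weights $-\frac12$, $-\frac12$ and $\frac14$. Multiplied by the density $2G$, these are the AGK weights. Keeping only left lines gives $\langle S\rangle=1-T$.

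The sum over lines converges absolutely. The sum of diagrams using exactly $k$ given vertices is an alternating sum of $2^k$ probabilities, by inclusion–exclusion. So the sum over $k$ converges absolutely in a box. The box can be removed because only finitely many vertices are reachable from $A$. This proves (A2).

**Positivity.** For square-integrable functions of a Poisson process with $\sigma$-finite intensity $\mu$, the Fock space identity [16] states

$$
\langle F\bar H\rangle=\sum_{n\ge0}\frac1{n!}\int\langle D^nF\rangle\,\overline{\langle D^nH\rangle}\,d\mu^n. \tag{A3}
$$

At fixed $\mathcal V$, let $Q_\zeta F(\eta)$ be the conditional mean of $F(\eta^\zeta)$. An added line is kept with probability $\zeta(e)$, so $D_eQ_\zeta=\zeta(e)Q_\zeta D_e$. Also $\langle Q_\zeta F\rangle=\langle F\rangle$. Putting $F=S$ and $H=Q_\zeta S$ in (A3) proves (3).

**Inclusive densities.** Applying (A3) to $D^kS$ shows that the $k$-line inclusive density relative to $\mu^k$ is $\langle|D^kS|^2\rangle$. By the Mecke formula for Poisson points, averaging over $\mathcal V$ replaces $\mu(de)$ by $(2G)^2\chi(x,x')\,dx\,dx'$, with $x,x'$ added to the vertices. Phases of added lines are always averaged over.

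The point $x$ is active with probability $\frac12\tau(A,x)$. The added line then changes $I_B$ with probability $\frac12\tau(x',B)$. Since $\langle|D_eS|^2\rangle=2d(\eta+e,\eta)$, we obtain (4).

Finally, let $\zeta$ be constant on lines crossing $Y/2$ and equal to one elsewhere. Then $I_B\ne I'_B$ exactly when an unshared line joins $\mathcal A$ to $\mathcal B$. Thus $\mathcal G=\langle e^{-2(1-\zeta)\Omega}\rangle$, which gives $\sigma_n$ in (5). The formula for $T$ is the probability of a line joining the two clusters.

## Appendix B

**Preliminary bounds.** For any unit vector $\mathbf n$ and large $c_0$, the kernel $G\chi\,e^{\mathbf n\cdot(\mathbf b_{x'}-\mathbf b_x)-c_0\ell}$ between vertices is bounded and has integral less than one. Summing over paths gives

$$
\tau(x,x')\le\min\big(1,\;Ce^{c_0\ell-|\mathbf b_{x'}-\mathbf b_x|}\big). \tag{B1}
$$

In particular, a cluster has on average $O(\ell^3)$ points within rapidity $\ell$. These bounds also hold at density $2G$, with other constants.

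Put $L=\sqrt Y$. Say that $x$ *survives* if its cluster has a point at rapidity distance between $L$ and $2L$. This has probability at most $\theta_x+o(1)$. If $x$ does not survive, its cluster can pass distance $2L$ only through a line longer than $L$. The probability of this is $O(L^3e^{-\kappa L})$.

Apply this backwards from $x$. If all sources, and an event $\mathcal E$, are determined before rapidity $y_x-2L$, independence gives

$$
P(\mathcal E\text{ and }x\text{ is reached})\le\theta_xP(\mathcal E)+o(1). \tag{B2}
$$

Let $\eta^*$ be $\eta$ with all lines crossing $Y/2$ resampled. By (A2), $P({\rm ND})=d(\eta,\eta^*)$. Up to probability $o(1)$, a difference at $B$ requires that $A$ survive. Hence (5) and (B2) give

$$
T\le P({\rm ND})\le\min\big(2T,\;q+o(1)\big). \tag{B3}
$$

With (6) and (B1), this proves the cross sections in Result 3 and the uniformity of $u$.

**First moment.** Fix $\mathbf w=\mathbf b/Y$ and put $m=2(G\gamma\theta/\kappa)^2U/Y^3$. Since $\int\ell\chi\,dx'=\gamma^2/\kappa^2$, equations (4) and (6) give

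$$
\langle W\rangle/Y^3\to qm. \tag{B4}
$$

By (B1) and dominated convergence, this also holds after integration over $\mathbf w$. It proves (8) for $w>v$.

For $w<v$, let $W'$ count only lines between vertices whose earlier end lies in (7). Then $\langle W-W'\rangle=o(Y^3)$.

**Second moment.** Take lines $e=(x_1,x_2)$ and $f=(x_3,x_4)$ of fixed extent. Let $x_1/Y$ and $x_3/Y$ be fixed inside the rescaled region (7), with $y_1<y_3$. Label copies by the lines added to $\eta$. By (A1),

$$
\tfrac12\langle|D_eD_fS|^2\rangle=d(f,\emptyset)+d(ef,e)+d(e,\emptyset)+d(ef,f)-d(ef,\emptyset)-d(e,f).
$$

Condition on everything before $x_4$. Let $a$ and $a'$ be the activities of $x_3$ without and with $e$, and put $p=\frac12\tau(x_4,B)$. The first two terms are then $ap$ and $a'p$.

The other four pairs have the same damaged set before $x_4$. Let $h$ be the conditional probability that this set reaches $B$. Let $J\le\min(p,h)$ be the probability that, in addition, $x_4$ has a successful coin and reaches $B$. Each of these four terms equals $h+\epsilon(p-J)$, where $\epsilon$ indicates that $f$ makes the inputs of $x_4$ differ. In the order written,

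$$
\epsilon=0,\quad |a-a'|,\quad a',\quad a .
$$

Using $|a-a'|=a+a'-2aa'$, we obtain the exact identity

$$
\langle|D_eD_fS|^2\rangle=2\big\langle|a-a'|\,p+2aa'J\big\rangle. \tag{B5}
$$

Let $\mathcal E$ be the event that $e$ damages $x_2$ and this damage survives. Then

$$
P(\mathcal E)\le\tfrac14\tau(A,x_1)\,\theta+o(1)=\tfrac14\theta_A\theta^2+o(1).
$$

Outside $\mathcal E$, the damage reaches $x_3$ or $B$ with probability $o(1)$, so that part of (B5) vanishes in the limit. On $\mathcal E$, the bracket is at most $(a+a')p$. By (B2), both $\langle a\mathbf 1_{\mathcal E}\rangle$ and $\langle a'\mathbf 1_{\mathcal E}\rangle$ are at most $\frac12\theta P(\mathcal E)+o(1)$. Since $p\to\frac12\theta\theta_B$,

$$
\limsup\,\langle|D_eD_fS|^2\rangle\le\tfrac14q\theta^4 .
$$

The integrand is bounded by 16. Diagonal terms and pairs sharing a vertex contribute only $O(Y^3)$ to $\langle W'^2\rangle$. Integration with weight $(2G)^2\ell\chi$ for each line gives

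$$
\limsup\,\langle W'^2\rangle/Y^6\le qm^2. \tag{B6}
$$

**Events with a central gap.** Let $e$ be as above, with $y_1/Y\ne1/2$. By (A3), its inclusive density in events with no cut line across $Y/2$ is

$$
\langle D_eS(\eta)\overline{D_eS(\eta^*)}\rangle=2d(\eta+e,\eta^*)-d(\eta+e,\eta^*+e)-d(\eta,\eta^*).
$$

The first $d$ is at most $q+o(1)$, by the argument for (B3).

In each of the other two pairs, the copies agree before $Y/2$. Use activity coins there and damage coins afterwards. Any path of $\eta$ from $A$ to $B$ through successful vertices forces $I_B\ne I'_B$, because its crossing line is unshared. Each of these two $d$'s is therefore at least $T\to q$.

The density, which is non-negative and bounded, thus tends to zero. With (B4), this gives $\langle W'\mathbf 1_{\rm ND}\rangle/Y^3\to qm$. Combining it with (B3) and (B6),

$$
\limsup\,\big\langle(W'/Y^3-m\mathbf 1_{\rm ND})^2\big\rangle\le qm^2-2qm^2+qm^2=0 .
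$$

This proves (8). Poisson emission changes $N$ only by $O(Y^{3/2})$ in mean, so convergence in distribution follows. The integrated form of (B4) gives convergence of the mean.

**Higher moments.** We have $|D^kS|\le2^k$. It vanishes unless $B$ and the starting points of all $k$ added lines are reachable from $A$ in the enlarged graph. Let $b_*$ be the largest transverse distance of these points from $A$, and let $\delta_i$ be the transverse lengths of the added lines.

Split paths at the added vertices and use (B1) at density $2G$. Since $P\le P^\varepsilon$ for $0<\varepsilon<1$,

$$
\langle|D^kS|^2\rangle\le C_k\,e^{\varepsilon\sum\delta_i}\min\big(1,e^{\varepsilon(c_0Y-b_*)}\big).
$$

For small $\varepsilon$, each $\ell^je^{\varepsilon\delta}\chi$ is bounded and integrable, because $\kappa>0$. Every connected group of added lines then contributes at most $O(Y^3)$, and the integral over $\mathbf b$ contributes $O(Y^2)$. Hence $\int d^2b\,\langle W^k\rangle=O(Y^{3k+2})$. All ND moments of $N/Y^3$ are bounded, so all of them converge.

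## Appendix C

We prove Result 2 by block and restart methods familiar from the contact process [17].

Consider oriented site percolation on $\mathbb Z^2\times\mathbb N$, in which each step stays in place or moves to a nearest neighbour. For site density near one, we use these known bounds [17,18]:

- **(O1)** A cluster lasts $n$ steps and then dies with probability at most $Ce^{-cn}$.
- **(O2)** The process started from $k$ sites dies with probability at most $e^{-ck}$. By duality, the process started from all sites misses $k$ given sites of a level with probability at most $e^{-ck}$.
- **(O3)** For $|i|\le cn$, the process from the origin survives but differs at $(i,n)$ from the process started from all sites with probability at most $Ce^{-cn}$.

We also use the fact that a site field with fixed finite range of dependence, and densities sufficiently close to one, dominates an independent field of any prescribed density below one [19].

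**Blocks.** Arrange unit cubic cells in layers a rapidity $H$ apart. Call a cell *full* if it contains at least $M$ reached points.

The kernel $G\chi$ does not depend on $\gamma$ at fixed $\Delta$ and $\kappa$. In the branching process with this offspring intensity, the descendants of a point have mean rapidity density $G\gamma^2e^{\Delta y}$. Their transverse distribution is a mixture of centred Gaussians with mean variance $O(y)$. Their density at bounded distance in the next layer is therefore at least $ce^{\Delta H}/H$. This remains true if the first step must leave the starting layer.

Choose $H$, and then $K$, so that any point of a cell has on average at least two descendants in each of the five successor cells. Here we count only lineages with at most $K$ steps that stay within distance $K$. By Chebyshev's inequality, $M$ points fill each successor with probability $1-O(1/M)$.

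In the percolation, after $j$ points have been explored, the new neighbours of a point are Poisson with intensity

$$
G(1-e^{-\chi})\,e^{-\sum_{\rm explored}\chi}.
$$

This differs from $G\chi$ in integral by $O((j+1)\gamma^2)$. So at fixed $H,K,M$ the exploration converges to the branching process as $g=(\Delta+\kappa)\gamma\to0$.

The filling events have finite range. Applying Ref. [19] layer by layer, for large $M$ and then small $g$, we find that full cells dominate oriented percolation of density near one. In particular all $\theta_x>0$.

**Joining paths.** Say that an event is *overwhelmingly likely* if its failure probability decreases faster than every power of $\ell$. By (1), (B1) and a union bound, the following is overwhelmingly likely for all points within distance $\ell^2$ of a given point:

**(R)** Their lines have rapidity length below $\ln^2\ell$, and their paths of duration $t$ move transversely by at most $(c_0+1)t+\ln^2\ell$.

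We claim that there is $c_1>0$ with the following property.

**(J)** Let $x,x'$ have rapidity separation $\ell$ and transverse separation at most $c_1\ell$. It is overwhelmingly likely that, if $x$ starts and $x'$ ends a path of duration at least $\sqrt\ell$, then $x$ is connected to $x'$.

From a point of the cluster of $x$, try to fill a nearby cell directly and start an oriented percolation there. Each trial succeeds and survives with probability bounded below. After a failure is detected, restart from the next cluster point. This is a stopping time in rapidity, so the new trial uses fresh randomness.

By (O1) and (R), up to an overwhelmingly unlikely event, either the cluster ends before $\sqrt\ell$ or one of the first $\ln^2\ell$ trials survives. That trial starts within $O(\ln^4\ell)$ of $x$. Do the same backwards from $x'$. The two constructions use separate halves of the interval, each continued independently beyond the midpoint, so they are independent.

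For small $c_1$, (O3) shows that near the midpoint both surviving processes agree with their all-sites versions on a common set of at least $c\ell^2$ cells. Two facing full cells are joined by a line with probability bounded below, independently for different positions.

The second bound in (O2) is preserved, with a smaller constant, when two independent sets $\Xi,\Xi'$ obeying it are intersected. Indeed, for any finite set $\Lambda$,

$$
P(\Xi\cap\Xi'\cap\Lambda=\emptyset)\le\langle e^{-c|\Xi'\cap\Lambda|}\rangle\le e^{-c'|\Lambda|},
$$

since the middle term is the probability that $\Xi'$ misses a random thinning of $\Lambda$. Applied to the two processes and the joining lines, this makes a link overwhelmingly likely. A union bound over pairs of trials proves (J).

**The velocity.** Consider paths that start in $0\le y\le t^{1/4}$, $|\mathbf b_x|\le t^{1/4}$, and end in $t-t^{1/4}\le y\le t$. Let $\mathbf Z(t)$ be the transverse endpoint with the largest first coordinate. Set $\mathbf Z=0$ if there is no such path or if $|\mathbf Z|>(c_0+2)t$.

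Both exceptions are overwhelmingly unlikely. The second is excluded by (R). The first is excluded by (O2), since a positive fraction of the starting cells contain $M$ points. By reflection symmetry, $\langle\mathbf Z(t)\rangle=(tv_t,0)$ for some bounded $v_t$.

For $t^{4/3}\le\ell\le t^{3/2}$, fill $[0,\ell]$ with $k=\lfloor\ell/(t+\sqrt\ell)\rfloor$ strips of width $t$, separated by equal gaps of order $\sqrt\ell$. In each strip take the optimal path, centring its starting region at the preceding endpoint. The displacements are independent copies of $\mathbf Z(t)$.

Join consecutive paths by applying (J) to points about $\ell^{1/3}$ from their facing ends. By the Mecke formula, (J) holds simultaneously for all relevant pairs, whose mean number is polynomial in $\ell$. It is thus overwhelmingly likely that

$$
Z_1(\ell)\ge\sum_{j=1}^kZ_1^{(j)}(t). \tag{C1}
$$

Taking means gives $v_\ell\ge v_t-O(\ell^{-1/6})$. Iteration reaches every sufficiently large $\ell$, with total error $O(t^{-1/6})$. Hence $v_t$ converges to a limit $v$.

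By (C1) and Chebyshev's inequality, $P(Z_1(\ell)/\ell<v-\varepsilon)\to0$. Since $Z_1(\ell)/\ell$ is bounded and its mean tends to $v$, it tends to $v$ in probability. Rotation invariance and (R) now give (6) for $w>v$. Property (J) then implies $v\ge c_1>0$.

For $w<v$, choose a small $\varepsilon$ and write $\mathbf w/(1-2\varepsilon)$ as the mean of two vectors of length $v$. Repeat the strip construction on $[\varepsilon\ell,(1-\varepsilon)\ell]$, optimizing alternately in these two directions. With probability tending to one, the resulting path begins within transverse distance $o(\ell)$ of $x$ and ends within $o(\ell)$ of $x'$.

By (J), it connects $x$ to $x'$ whenever both have paths of duration $\sqrt\ell$. By (R), those two events are asymptotically independent and also necessary for a connection. Their joint probability tends to $\theta_x\theta_{x'}$, which completes the proof of (6).
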